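\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\eps}{\epsilon}
\newcommand{\sym}{\mathbin{\triangle}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\CKM}{{\sf CKM}\xspace}
\newcommand{\Add}{{\sf Add}\xspace}
\newcommand{\Delete}{{\sf Delete}\xspace}

\title{On Uniform Capacitated $k$-Median by Adding and Deleting One Facility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
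\maketitle

\begin{abstract}
We consider the uniform capacitated $k$-median problem with hard capacities. Li proved that if $\ceil{(1+\eps)k}$ facilities may be opened, then one can find in polynomial time a solution costing $\exp(O(1/\eps^2))$ times the optimum for $k$ facilities. His proof rounds an LP with exponentially many constraints inside the ellipsoid method.

We give a short proof of this theorem, with ratio $2+2/\eps$. The algorithm keeps $\floor{(1+\eps)k}$ facilities open and repeats two greedy steps: open the most useful facility, then close the least useful one. The analysis consists of two elementary exchange arguments and a one-line recurrence. It uses no LP relaxation and, unlike the recent combinatorial proof of Cheng, Mo and Ding, no approximation algorithm for $k$-median. The only subroutine is minimum cost bipartite matching. The same two steps also give ratio $3+2\ln(1/\eps)$ with $\ceil{(1+\eps)k}$ facilities.
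\end{abstract}

\section{Introduction}
\label{section:introduction}

An instance of uniform capacitated $k$-median (\CKM) consists of a set $\calF$ of facilities, a set $\calC$ of clients, a metric $d$ on $\calF\cup\calC$, and positive integers $k$ and $u$. A solution opens a set $\calS\subseteq\calF$ and chooses a map $\sigma:\calC\to\calS$ that sends at most $u$ clients to each facility. Its cost is $\sum_{j\in\calC}d(j,\sigma(j))$. We write $\OPT$ for the least cost of a solution with $|\calS|\le k$, and we assume that such a solution exists. The capacities are \emph{hard}, meaning that no facility can be opened twice. In the \emph{soft} version, several copies of a facility may be opened.

Without capacities, constant approximations are known through LP rounding \cite{CGTS02} and local search \cite{AGK04}, among other methods. With capacities, the best known ratio is $O(\log k)$ (see \cite{ABM19}), and the known constant approximations exceed either the capacities or the bound $k$. For the first kind of violation, a factor of $1+\eps$ suffices \cite{BRU16,DL16}. We study the second kind. Here Korupolu, Plaxton and Rajaraman \cite{KPR00} showed that local search is a $(1+\delta)$-approximation with $(5+5/\delta)k$ facilities, and Aardal et al.\ \cite{ABGL15} obtained ratio $7+\delta$ with $2k$ facilities. The natural LP relaxation has unbounded gap if only $(2-\eps)k$ facilities are allowed.

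Li \cite{Li15} was the first to get below the factor $2$. He obtained ratio $\exp(O(1/\eps^2))$ with $\ceil{(1+\eps)k}$ facilities, using the rectangle LP. Stronger relaxations later handled non-uniform capacities as well. Li \cite{Li16} achieved ratio $O(\eps^{-2}\log(1/\eps))$ in the soft case, and Dai and Li \cite{DL26} achieved $O(\eps^{-5})$ in the hard case with a simplified framework. All three algorithms cluster a fractional solution, build trees on the clusters, and then either round the solution or return a violated inequality.

The closest work to ours is by Cheng, Mo and Ding \cite{CMD26}, and it contains the simplest earlier route to Li's theorem that we know. Their paper is mainly about metrics of low dimension, but it also gives ratio $7+2\ln(1/\eps)$, up to an arbitrarily small additive constant, for uniform hard \CKM in general metrics. That algorithm has four stages. It runs a constant approximation for uncapacitated $k$-median, splits the clusters into fewer than $2k$ blocks of at most $u$ clients, converts the resulting soft solution to a hard one, and deletes facilities greedily until $\floor{(1+\eps)k}$ remain.

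\paragraph{Our contributions}
We prove Li's theorem in the following stronger form.

\begin{theorem}
\label{theorem:main}
Given a uniform hard \CKM instance and $\eps>0$, we can find in polynomial time a solution that opens at most $(1+\eps)k$ facilities and costs at most $(2+2/\eps)\OPT$.
\end{theorem}

For $\eps\le1$ the ratio is at most $\exp(2/\eps^2)$, so this implies Theorem~1.1 of \cite{Li15}. The algorithm solves $O(|\calF|^2\log|\calF|)$ minimum cost matching problems, regardless of $\eps$ and of the distances.

The idea is as follows. Suppose about $(1+\eps)k$ facilities are open. Opening the best further facility removes a $1/k$ fraction of the excess of our cost over $\OPT$. Closing the best facility afterwards costs at most $2\OPT/(\eps k)$. So the pair of steps makes progress as long as the excess is above $2\OPT/\eps$.

Both estimates come from a single inequality, Lemma~\ref{lemma:splitting}. Thus the tool that analyzes deletions also supplies a good solution to delete from, and the first three stages of \cite{CMD26} are not needed. In particular, our proof does not rest on a constant approximation for $k$-median, which is a substantial theorem in itself. Apart from the fact that minimum cost matchings can be computed efficiently, everything we use is proved below.

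A few more lines improve the dependence on $\eps$.

\begin{theorem}
\label{theorem:log}
Given a uniform hard \CKM instance and $\eps\in(0,1]$, we can find in polynomial time a solution that opens at most $\ceil{(1+\eps)k}$ facilities and costs at most $(3+2\ln(1/\eps))\OPT$.
\end{theorem}

The individual ingredients have earlier sources. Lemma~\ref{lemma:projection} is Li's argument for passing from soft to hard capacities \cite[Theorem~1.2]{Li15}, recast as an extremal choice; we need it only in the analysis. Lemma~\ref{lemma:splitting} expresses the classical supermodularity of the assignment cost \cite{NWF78}. Weighing the gain of an addition against the loss of a deletion goes back to \cite{KPR00}. Greedy deletion was analyzed for uncapacitated $k$-median by Chrobak, Kenyon and Young \cite{CKY06}. Its use under uniform capacities, with the loss of $2\ln(1/\eps)$ that appears in Theorem~\ref{theorem:log}, is due to \cite{CMD26}, who also use greedy addition elsewhere in their paper. Our contribution is the observation that alternating the two steps proves the whole theorem.

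Section~\ref{section:prelim} fixes notation and shows that every solution contains a good solution with $k$ facilities. Section~\ref{section:steps} analyzes one addition and one deletion. Section~\ref{section:algorithm} gives the algorithm and proves both theorems. Section~\ref{section:discussion} closes with some remarks and questions.

\section{Preliminaries}
\label{section:prelim}

An \emph{assignment to} $\calS\subseteq\calF$ is a map $\sigma:\calC\to\calS$ in which the \emph{load} $|\sigma^{-1}(i)|$ of every facility $i$ is at most $u$. Let $c(\calS)$ be the least cost of an assignment to $\calS$, or $\infty$ if there is none. Enlarging $\calS$ never increases $c(\calS)$. Since $|\calC|\le ku$, the value $c(\calS)$ is finite whenever $|\calS|\ge k$.

We may assume $u\le|\calC|$. If we replace each facility by $u$ co-located \emph{slots}, then an assignment to $\calS$ corresponds to a matching of all the clients into the slots of $\calS$. So $c(\calS)$, and an assignment attaining it, can be found by a minimum cost matching computation.

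Throughout, we fix an optimum solution $\sigma^*:\calC\to\calO$, with $|\calO|\le k$ and $c(\calO)=\OPT$. We write $\sym$ for symmetric difference.

\subsection{Reduction to $k$ Open Facilities}

The next lemma is the only place where we use the triangle inequality and the uniformity of the capacities.

\begin{lemma}
\label{lemma:projection}
Every $\calS\subseteq\calF$ with $c(\calS)<\infty$ has a subset $\calR$ with $|\calR|\le k$ and $c(\calR)\le c(\calS)+2\OPT$.
\end{lemma}

\begin{proof}
For an assignment $\tau$ to $\calS$, let $D(\tau)=\sum_{j\in\calC}d(\sigma^*(j),\tau(j))$. Choose $\tau$ to minimize $D(\tau)$ and, subject to this, to maximize the sum of the squared loads. Let $\calR=\tau(\calC)$. By the triangle inequality, a cheapest assignment to $\calS$ has $D$-value at most $\OPT+c(\calS)$. By the triangle inequality again,
\[
c(\calR)\le\sum_{j\in\calC}d(j,\tau(j))\le\OPT+D(\tau)\le c(\calS)+2\OPT .
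\]

To bound $|\calR|$, form the bipartite multigraph with sides $\calO$ and $\calR$ that has an edge $(\sigma^*(j),\tau(j))$ for each client $j$. A facility in $\calO\cap\calR$ appears on both sides. The degree of a vertex is its load, under $\sigma^*$ or $\tau$ according to its side.

We claim that each component has at most one vertex of $\calR$ with load below $u$. Otherwise, take a path $i_0,o_1,i_1,\dots,o_p,i_p$ between two such vertices, oriented so that the load of $i_0$ is at most that of $i_p$. For every $q=1,\dots,p$, reassign the client of the path edge $(o_q,i_{q-1})$ to $i_q$. This moves one unit of load from $i_0$ to $i_p$, leaves the other loads alone, and changes $D$ by
\[
\Delta=\sum_{q=1}^p\big(d(o_q,i_q)-d(o_q,i_{q-1})\big).
\]
Doing the same along the reversed path changes $D$ by $-\Delta$. Both changes respect the capacities, so $\Delta=0$ by the minimality of $D(\tau)$. But the first change increases the sum of the squared loads, contrary to the choice of $\tau$.

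By the claim, a component with $a$ vertices in $\calO$ and $b$ vertices in $\calR$ has more than $(b-1)u$ edges. It also has at most $au$ edges, so $b\le a$. Summing over the components gives $|\calR|\le|\calO|\le k$.
\end{proof}

\section{Adding and Deleting One Facility}
\label{section:steps}

Our algorithm changes the set $\calS$ of open facilities by two operations, breaking ties arbitrarily.
\begin{itemize}[itemsep=0pt]
\item \Add inserts the facility $i\in\calF\setminus\calS$ that minimizes $c(\calS\cup\set{i})$.
\item \Delete removes the facility $i\in\calS$ that minimizes $c(\calS\setminus\set{i})$.
\end{itemize}
To analyze them, we show that adding many facilities, or deleting many, can be split into changes of one facility each.

\begin{lemma}
\label{lemma:splitting}
Let $\calS,\calT\subseteq\calF$ have finite cost, and suppose $\calS\subseteq\calT$ or $\calT\subseteq\calS$. Then
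\[
\sum_{i\in\calS\sym\calT}\big(c(\calS\sym\set{i})-c(\calS)\big)\le c(\calT)-c(\calS).
\]
\end{lemma}

\begin{proof}
Let $M$ and $N$ be cheapest matchings of the clients into the slots of $\calS$ and of $\calT$, respectively. The components of $M\sym N$ are alternating cycles and paths. Both matchings cover all clients, so each path has slots at both ends, and hence has one end edge in $M$ and the other in $N$. A slot of a facility in $\calS\sym\calT$ can be covered only by the matching of the larger set. Therefore each component contains at most one such slot.

For $i\in\calS\sym\calT$, let $E_i$ be the union of the components that contain a slot of $i$. Let $E_0$ be the union of the remaining components. For each of these sets $E$, the matching $M\sym E$ covers all clients; let $\delta(E)$ be its cost minus $c(\calS)$. The sets partition $M\sym N$, so
\[
\delta(E_0)+\sum_{i\in\calS\sym\calT}\delta(E_i)=c(\calT)-c(\calS).
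\]
The matching $M\sym E_0$ uses only slots of $\calS$, so $\delta(E_0)\ge0$. The matching $M\sym E_i$ uses only slots of $\calS\sym\set{i}$. Indeed, if $i\in\calT\setminus\calS$, then its new edges end at slots of $\calS\cup\set{i}$. If $i\in\calS\setminus\calT$, then all edges of $M$ at slots of $i$ are removed, and the new edges end at slots of $\calT$. Thus $\delta(E_i)\ge c(\calS\sym\set{i})-c(\calS)$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lemma:steps}
The following hold for every $\calS\subseteq\calF$ with $|\calS|\ge k$.
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item If $\calS\ne\calF$, then \Add decreases the cost by at least $(c(\calS)-\OPT)/k$. \label{property:add}
\item If $|\calS|>k$, then \Delete increases the cost by at most $2\OPT/(|\calS|-k)$. \label{property:delete}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\ge0$ be the decrease achieved by \Add. Lemma~\ref{lemma:splitting} with $\calT=\calS\cup\calO$ gives
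\[
k\gamma\ge\sum_{i\in\calO\setminus\calS}\big(c(\calS)-c(\calS\cup\set{i})\big)\ge c(\calS)-c(\calS\cup\calO)\ge c(\calS)-\OPT .
\]
Let $\lambda\ge0$ be the increase caused by \Delete, and take $\calR$ from Lemma~\ref{lemma:projection}. Lemma~\ref{lemma:splitting} with $\calT=\calR$ gives
\[
(|\calS|-k)\lambda\le\sum_{i\in\calS\setminus\calR}\big(c(\calS\setminus\set{i})-c(\calS)\big)\le c(\calR)-c(\calS)\le2\OPT .\qedhere
\]
\end{proof}

\section{The Algorithm}
\label{section:algorithm}

Let $K\ge k$ be the number of facilities we allow ourselves. If $K\ge|\calF|$, we return $\calF$, whose cost is at most $\OPT$. Otherwise we proceed as follows.
\begin{enumerate}[itemsep=0pt]
\item Start from $\calS=\calF$ and apply \Delete until $|\calS|=K$.
\item Repeat $r=\ceil{2k\ln|\calF|}$ times: apply \Add, then \Delete.
\item Return $\calS$ together with a cheapest assignment to it.
\end{enumerate}
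There are at most $|\calF|+2r$ operations, and each evaluates $c$ on at most $|\calF|$ sets. As $k<|\calF|$, this makes $O(|\calF|^2\log|\calF|)$ matching computations in total.

\subsection{Bounding the Cost: Proof of Theorem~\ref{theorem:main}}

Assume $K<|\calF|$. Let $g_t$ be the value of $c(\calS)-\OPT$ after $t$ rounds of Step~2. Step~1 starts at cost at most $\OPT$ and makes fewer than $|\calF|$ deletions, so $g_0\le2|\calF|\cdot\OPT$ by Property~\ref{property:delete}. In each round of Step~2, \Delete is applied to a set of size $K+1$. Hence Lemma~\ref{lemma:steps} gives
\begin{equation}
\label{equ:recurrence}
g_{t+1}\le\Big(1-\frac1k\Big)g_t+\frac{2\OPT}{K+1-k}.
\end{equation}
Unrolling the recurrence and using $(1-1/k)^r\le|\calF|^{-2}$, we obtain
\begin{equation}
\label{equ:final}
g_r\le\Big(\frac{2}{|\calF|}+\frac{2k}{K+1-k}\Big)\OPT .
\end{equation}
Now take $K=\floor{(1+\eps)k}$. Then $K+1-k>\eps k$ and $|\calF|\ge2$, so the output costs $\OPT+g_r\le(2+2/\eps)\OPT$. This proves Theorem~\ref{theorem:main}. \qed

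\subsection{A Logarithmic Ratio: Proof of Theorem~\ref{theorem:log}}

Run the algorithm with $K=2k$. If $2k\ge|\calF|$, the output costs at most $\OPT$. Otherwise $2/|\calF|\le2/(k+1)$, and \eqref{equ:final} shows that it costs at most $3\OPT$. Then apply \Delete until at most $k+\ceil{\eps k}$ facilities remain. By Property~\ref{property:delete}, the cost grows by at most
\[
\sum_{s=\ceil{\eps k}+1}^{k}\frac{2\OPT}{s}\le2\ln\Big(\frac{k}{\ceil{\eps k}}\Big)\OPT\le2\ln(1/\eps)\,\OPT .
\]
This proves Theorem~\ref{theorem:log}. \qed

\section{Discussion}
\label{section:discussion}

We showed that greedy addition and deletion, with no other machinery, give a constant approximation for uniform \CKM with $(1+\eps)k$ facilities. The proof also bounds the locality gap of ordinary swap local search. Suppose $|\calS|=K=\floor{(1+\eps)k}<|\calF|$ and no swap of one open facility for one closed facility improves $\calS$. A round of Step~2 started from $\calS$ performs such a swap or changes nothing, so it cannot lower the cost. Then \eqref{equ:recurrence} gives $c(\calS)\le(1+2/\eps)\OPT$.

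Two questions remain. First, is there an equally short proof for non-uniform capacities, where \cite{Li16,DL26} rely on strengthened LPs? Lemma~\ref{lemma:splitting} holds for arbitrary capacities, but the count at the end of the proof of Lemma~\ref{lemma:projection} needs them to be equal.

Second, can uniform \CKM be approximated within a constant using only $k$ facilities? Continuing the deletions of Theorem~\ref{theorem:log} down to $k$ facilities gives only the known ratio $O(\log k)$, since the bound in Property~\ref{property:delete} then sums to a harmonic number.

\begin{thebibliography}{99}

\bibitem{ABGL15}
K.~Aardal, P.~L. van~den Berg, D.~Gijswijt, and Shanfei Li.
\newblock Approximation algorithms for hard capacitated $k$-facility location problems.
\newblock {\em European Journal of Operational Research}, 242(2):358--368, 2015.

\bibitem{ABM19}
M.~Adamczyk, J.~Byrka, J.~Marcinkowski, S.~M. Meesum, and M.~W{\l}odarczyk.
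\newblock Constant factor FPT approximation for capacitated $k$-median.
\newblock In {\em ESA}, 2019. arXiv:1809.05791.

\bibitem{AGK04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
\newblock Local search heuristics for $k$-median and facility location problems.
\newblock {\em SIAM Journal on Computing}, 33(3):544--562, 2004.

\bibitem{BRU16}
J.~Byrka, B.~Rybicki, and S.~Uniyal.
\newblock An approximation algorithm for uniform capacitated $k$-median problem with $1+\eps$ capacity violation.
\newblock In {\em IPCO}, 2016. arXiv:1511.07494.

\bibitem{CGTS02}
M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys.
\newblock A constant-factor approximation algorithm for the $k$-median problem.
\newblock {\em Journal of Computer and System Sciences}, 65(1):129--149, 2002.

\bibitem{CMD26}
K.~Cheng, G.~Mo, and H.~Ding.
\newblock Constant-factor approximation for capacitated clustering in low dimension with $(1+\eps)k$ centers.
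\newblock arXiv:2610.40625, 2026.

\bibitem{CKY06}
M.~Chrobak, C.~Kenyon, and N.~E. Young.
\newblock The reverse greedy algorithm for the metric $k$-median problem.
\newblock {\em Information Processing Letters}, 97(2):68--72, 2006.

\bibitem{DL26}
H.~Dai and Shi Li.
\newblock Simpler algorithms for capacitated $k$-median with $(1+\eps)$-violations using new inequalities.
\newblock arXiv:2610.23348, 2026.

\bibitem{DL16}
G.~Demirci and Shi Li.
\newblock Constant approximation for capacitated $k$-median with $(1+\eps)$-capacity violation.
\newblock In {\em ICALP}, 2016. arXiv:1603.02324.

\bibitem{KPR00}
M.~R. Korupolu, C.~G. Plaxton, and R.~Rajaraman.
\newblock Analysis of a local search heuristic for facility location problems.
\newblock {\em Journal of Algorithms}, 37(1):146--188, 2000.

\bibitem{Li15}
Shi Li.
\newblock On uniform capacitated $k$-median beyond the natural LP relaxation.
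\newblock In {\em SODA}, pages 696--707, 2015. arXiv:1409.6739.

\bibitem{Li16}
Shi Li.
\newblock Approximating capacitated $k$-median with $(1+\eps)k$ open facilities.
\newblock In {\em SODA}, pages 786--796, 2016. arXiv:1411.5630.

\bibitem{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
\newblock An analysis of approximations for maximizing submodular set functions---I.
\newblock {\em Mathematical Programming}, 14:265--294, 1978.

\end{thebibliography}
\end{document}
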